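# Nonholonomic structures in Euclidean space: the Gauss equation and the Janet dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *nonholonomic* (sub-Riemannian) *structure* consists of a manifold $Q^n$, a distribution $\mathcal H\subset TQ$ of rank $k$, and an inner product $g$ on $\mathcal H$. We ask for the least $q$ such that $g$ is locally induced by a smooth map $Q\to\mathbb R^q$. Counting jets gives $q\ge s=k(k+1)/2$, whatever $n$ is, while the method of free maps needs $q\ge s+k$.

In the first part we show that $q=s$ suffices for every nonintegrable rank 2 structure, and for rank 3 structures with growth $(3,5,\dots)$ or $(3,6,\dots)$. No hypothesis is made on the metric. The curvature of the constraint enters the Gauss equation with a free multiplier, and this allows us to make the problem symmetric hyperbolic. For integrable rank 2 distributions the statement is false.

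In the second part we show that $q=s+1$ suffices for every distribution of any rank. In the cases not covered by the first part, a gap of one dimension remains.

## 1. Introduction and outline

Smooth means $C^\infty$, and $s=k(k+1)/2$ throughout.

### 1.1 The holonomic problem

Schläfli conjectured that a $k$-dimensional Riemannian manifold embeds locally and isometrically in $\mathbb R^s$. For analytic metrics this is the theorem of Janet [1926] and Cartan [1927].

Smooth metrics are harder. Bryant, Griffiths and Yang [1983] reduced the linearized equation to a $k\times k$ first order system. For $k=3$ they made it hyperbolic, under a condition on the curvature. Chen, Clelland, Slemrod, Wang and Yang [2015] used the fact that this system can be symmetrized when $k\le3$. Long [2026] treats all metrics in dimension four, and cites work of Yang and Wang on higher dimensions. In dimension two the smooth conjecture fails: OpenAI [2026] constructs a smooth metric with no smooth local isometric immersion in $\mathbb R^3$.

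Conditions on the curvature enter through the Gauss equation. It ties the curvature to the second fundamental form, which decides the type of the linearized system.

### 1.2 Nonholonomic structures

A smooth map $u:Q\to\mathbb R^q$ is a *partial isometry* if $|du(\xi)|^2=g(\xi,\xi)$ for all $\xi\in\mathcal H$. Equivalently, $u$ preserves the length of every admissible path. In mechanical terms, the kinetic energy of each admissible motion becomes that of one particle in $\mathbb R^q$. No injectivity is required, and $q$ may be smaller than $n$.

**Earlier work.** Low regularity is well understood. Datta [2010] proved a Nash–Kuiper theorem for $C^1$ partial isometries, and Le Donne [2010] constructed path isometric topological embeddings.

In the smooth category the closest work is that of D'Ambra, De Leo and Loi [2011], who adapt the theory of Nash [1956] and Gromov [1986]. They use *$\mathcal H$-free* maps, whose first and symmetrized second derivatives along $\mathcal H$ are independent. Such maps exist only if $q\ge s+k$.

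**The lower bound.** Fix $\mathcal H$ and a point. The $r$-jet of the induced metric is a polynomial function of the $(r+1)$-jet of $u$. If $q<s$, then for large $r$
$$q\binom{n+r+1}{n}<s\binom{n+r}{n}.$$
Almost every $r$-jet of metric is then missed. Hence *for every distribution, a theorem covering all metrics needs $q\ge s$.*

### 1.3 Main results

Write $\mathcal H^1=\mathcal H+[\mathcal H,\mathcal H]$.

**Results in the Janet dimension.** Let $k=2$ or $3$, and suppose $\dim\mathcal H^1_o\ge 2k-1$ at a point $o$. Then every smooth metric on $\mathcal H$ has a smooth partial isometry into $\mathbb R^s$ near $o$ (Theorem 3.3). This dimension is optimal.

Thus every totally nonholonomic rank 2 structure of constant growth maps locally to $\mathbb R^3$, on a manifold of any dimension. The counterexample for surfaces disappears under an arbitrarily small nonintegrable twist (Corollary 3.4).

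**Results for arbitrary rank.** Every smooth structure of rank $k$ has smooth local partial isometries into $\mathbb R^{s+1}$ (Theorem 4.3). Nothing is assumed about brackets or regularity. This lowers the excess over the Janet dimension from $k$ to $1$. We claim no novelty for the case $\mathcal H=TQ$.

**What is not proved.** We do not decide between $s$ and $s+1$ for nonintegrable distributions of rank $k\ge4$, nor for rank 3 distributions with growth $(3,4,\dots)$.

## 2. The equations in an adapted frame

Take coordinates $y=(x,z)\in\mathbb R^k\times\mathbb R^{n-k}$ centered at $o$, with $\mathcal H_o=\{dz=0\}$. The distribution has the moving frame
$$X_i=\frac{\partial}{\partial x_i}+\sum_a A^a_i(x,z)\frac{\partial}{\partial z_a},\qquad A(0)=0 .$$
In this frame $g$ is a function with values in the space $\mathrm{Sym}$ of symmetric $k\times k$ matrices. We use the trace inner product on $\mathrm{Sym}$. For vectors we write $\xi\odot v=\frac12(\xi v^t+v\xi^t)$ and $\xi^2=\xi\odot\xi$. For maps $u,w$ into $\mathbb R^q$ put
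$$(Xu\circ Xw)_{ij}=\tfrac12\,(X_iu\cdot X_jw+X_ju\cdot X_iw).$$
The equation to be solved is
$$Xu\circ Xu=g. \tag{2.1}$$

### 2.1 Reduction of the linearized system

We follow Bryant, Griffiths and Yang [1983]. The linearization of (2.1) is $L_uw=2Xu\circ Xw$. In terms of $v_i=w\cdot X_iu$,
$$(L_uw)_{ij}=X_iv_j+X_jv_i-w\cdot(X_iX_j+X_jX_i)u .$$

Assume that the $X_iu$ are independent, and call a vector *normal* if it is orthogonal to all of them. For a normal field $\nu$ we have
$$L_u\nu=-2h(\nu),\qquad h(\nu)_{ij}=\tfrac12\,\nu\cdot(X_iX_j+X_jX_i)u .$$

**Regular maps.** We single out a bundle $N$ of normal vectors, of rank $s-k$.

- If $q=s$, then $N$ is the whole normal space.
- If $q=s+1$, we assume that the last basis vector has a nonzero normal component. Let $\nu$ be the unit vector along this component, and let $N$ consist of the normal vectors orthogonal to $\nu$.

We call $u$ *regular* if $h$ is injective on $N$. Then $E=h(N)$ has codimension $k$ in $\mathrm{Sym}$, and depends smoothly on the 2-jet of $u$.

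Choose a basis $\sigma^1,\dots,\sigma^k$ of $E^\perp$, depending smoothly on $E$. Let $t(v)$ be the combination of the $X_iu$ with $t(v)\cdot X_iu=v_i$. The *reduced operator* is
$$(P_uv)_b=\tfrac12\langle\sigma^b,L_ut(v)\rangle=\sum_{i,j}\sigma^b_{ij}X_iv_j+(\text{terms of order zero}).$$
Its symbol is $P(\xi)v=(\langle\sigma^b,\xi\odot v\rangle)_b$, for $\xi\in\mathbb R^k$. We call $\xi$ *noncharacteristic* if $P(\xi)$ is invertible, that is, if $\xi\odot v\notin E$ for all $v\neq0$.

For $F\in\mathrm{Sym}$, let $\mathbf n(F)\in N$ be the vector for which $2h(\mathbf n(F))$ is the orthogonal projection of $F$ on $E$. The definitions give the following at once.

**Lemma 2.1.** *Given $f$ and $v$, put*
$$w=t(v)+\mathbf n\big(L_ut(v)-f\big). \tag{2.2}$$
*Then $L_uw-f$ lies in $E^\perp$, and $\langle\sigma^b,L_uw-f\rangle=2(P_uv)_b-\langle\sigma^b,f\rangle$.*

To solve $L_uw=f$ it is therefore enough to solve a system for $P_u$.

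### 2.2 Formal solutions

Give $x$ weight 1 and $z$ weight 2. A function has *weight $\ge r$* if all the monomials in its Taylor series at $0$ do. Since $A(0)=0$, each $X_i$ lowers weights by at most one.

**Lemma 2.2.** *Let $u$ be regular, and let $E(0)$ have a noncharacteristic covector. Suppose that $g-Xu\circ Xu$ has weight $\ge3$. Then there is a smooth regular germ $u_0$, with the same $E(0)$, such that $g-Xu_0\circ Xu_0$ vanishes to infinite order at $0$.*

**Proof.** After a linear change of $x$, the covector $dx_1$ is noncharacteristic. The part of $P_u$ that lowers weights is $M\partial_{x_1}+T$. Here $M$ is an invertible constant matrix, and $T$ is a combination, with constant matrix coefficients, of the $\partial_{x_j}$ $(j\ge2)$ and the $x_l\partial_{z_a}$.

Let $F$ be a polynomial of pure weight $r$. On polynomials of pure weight $r+1$, consider the iteration
$$v\mapsto M^{-1}\int_0^{x_1}(F-Tv)\,dx_1 .$$
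Its linear part raises the order of vanishing in $x_1$, so it is nilpotent. The iteration therefore stops at a solution of $(M\partial_{x_1}+T)v=F$. Proceeding one weight at a time, we solve $P_uv=F$ in formal series for any $F$ of weight $\ge r$, with $v$ of weight $\ge r+1$.

Now let $f=g-Xu\circ Xu$ have weight $\ge r\ge3$. Formula (2.2) gives a formal $w$ of weight $\ge r$ with $L_uw=f$. The error of $u+w$ is $-Xw\circ Xw$, which has weight $\ge2r-2>r$. Adding $w$ changes neither $X_iu(0)$ nor $X_iX_ju(0)$. Repeating this step produces a formal solution, and Borel's lemma produces $u_0$. ∎

## 3. Ranks two and three: the Janet dimension

### 3.1 The nonholonomic Gauss equation

A linear and then a quadratic change of $x$ give
$$g=I+G(x)+\sum_a z_a e^a+(\text{weight}\ge3),$$
where $G$ is quadratic and $e^a\in\mathrm{Sym}$. Adding a quadratic form in $x$ to each $z_a$, we also arrange
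$$A^a=K^ax+(\text{weight}\ge2),\qquad K^a\ \text{skew}.$$
Then $[X_i,X_j](0)=-2\sum_aK^a_{ij}\,\partial_{z_a}$. So the 2-forms $K^a$ are the components of the curvature of the constraint. They span a space of dimension $\dim\mathcal H^1_o-k$.

We look for a map to $\mathbb R^k\times\mathbb R^{s-k}$ of the form
$$u=\Big(x+c(x)+\sum_a z_a\big(\tfrac12e^a+B^a\big)x\ ,\ \ \tfrac12h^1(x,x),\dots,\tfrac12h^{s-k}(x,x)\Big). \tag{3.1}$$
Here $c$ is cubic, the $h^\alpha$ are symmetric and independent, and *the $B^a$ are arbitrary skew matrices*. Such a map is regular near $0$, with $E(0)=\operatorname{span}\{h^\alpha\}$.

The terms of weight 0 and 1 in (2.1) agree, and so do the terms linear in $z$. The rest of weight 2 is
$$\partial_ic_j+\partial_jc_i=\Big(G'(x)-\sum_\alpha(h^\alpha x)^2-2\sum_a K^ax\odot B^ax\Big)_{ij}, \tag{3.2}$$
where $G'=G-\sum_aK^ax\odot e^ax$ depends only on the structure.

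By Saint-Venant's compatibility condition, a symmetric matrix $F(x)$ of quadratic forms is the symmetrized gradient of a cubic map if and only if
$$R_F(\xi,\eta)=\partial_\xi\partial_\eta F(\xi,\eta)-\tfrac12\partial_\xi^2F(\eta,\eta)-\tfrac12\partial_\eta^2F(\xi,\xi)$$
vanishes for all $\xi,\eta\in\mathbb R^k$. This is the linearized sectional curvature, a quadratic form in $\xi\wedge\eta$.

Take $F=(Mx)^2$. If $M$ is symmetric, then $R_F=M(\xi,\xi)M(\eta,\eta)-M(\xi,\eta)^2$. If $M$ is skew, then $R_F=-3M(\xi,\eta)^2$. Polarizing the second formula and applying both to (3.2), we obtain:

**Proposition 3.1 (Gauss equation).** *The cubic $c$ can be chosen so that $g-Xu\circ Xu$ has weight $\ge3$ if and only if, for all $\xi,\eta$,*
$$\sum_\alpha\big(h^\alpha(\xi,\xi)h^\alpha(\eta,\eta)-h^\alpha(\xi,\eta)^2\big)=R_{G'}(\xi,\eta)+6\sum_aK^a(\xi,\eta)\,B^a(\xi,\eta). \tag{3.3}$$

For $K=0$ this is the classical equation. The matrices $B^a$ measure how the frame $X_iu$ turns as one moves transversally to $\mathcal H$. The metric does not prescribe this turning.

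Denote the left side of (3.3) by $\gamma_h(\xi,\eta)$.

**Rank 2.** The space $\Lambda^2\mathbb R^2$ is a line. If some $K^a\ne0$, then (3.3) can be solved for $B$, whatever $h$ is. We take
$$h^1=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{3.4}$$

**Rank 3.** Suppose that two of the forms, say $K^1$ and $K^2$, are independent. Their common kernel in $\Lambda^2\mathbb R^3$ is a line, spanned by some $\xi_0\wedge\eta_0$. Every quadratic form vanishing on this line can be written as $K^1B^1+K^2B^2$. Hence (3.3) can be solved for $B$ as soon as
$$\gamma_h(\xi_0,\eta_0)=R_{G'}(\xi_0,\eta_0). \tag{3.5}$$

Consider the three quadratic forms
$$h^1=2x_2x_3-x_1^2,\qquad h^2=2x_3x_1-x_2^2,\qquad h^3=2x_1x_2-x_3^2. \tag{3.6}$$
On the standard basis,
$$\gamma_h(\mathbf e_1,\mathbf e_2)=-1,\qquad \gamma_h(\mathbf e_1-\mathbf e_2,\ \mathbf e_1-\mathbf e_3)=3 .$$
By connectedness and scaling, $\gamma_h$ takes every real value on independent pairs. So (3.5) holds after composing (3.6) with a suitable linear isomorphism of $\mathbb R^3$.

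### 3.2 Symmetric hyperbolicity

Let $C=(C_{bij})$ be a totally symmetric tensor whose slices $C^b=(C_{bij})_{i,j}$ are independent. Put
$$E(C)=\{C^1,\dots,C^k\}^\perp .$$
If $E=E(C)$ we may take $\sigma^b=C^b$. By total symmetry the reduced operator becomes
$$P_u=\sum_iC^iX_i+(\text{order zero}), \tag{3.7}$$
with symmetric matrices $C^i$. For $k=3$ this is the classical description of a net of conics as the polars of a cubic. Compare the symmetrization in Chen et al. [2015].

Our two models are of this type, with the following nonzero components (up to permutation of indices).

- For (3.4): $C_{111}=C_{222}=1$. Then $C^1+C^2=I$.
- For (3.6): $C_{111}=C_{222}=C_{333}=2$ and $C_{123}=1$. Then $C^1+C^2+C^3$ has eigenvalues $4,1,1$.

**Lemma 3.2.** *Every subspace $E$ near one of the two models is of the form $E(C)$, with $C$ depending smoothly on $E$ and $\sum_i C^i$ positive definite.*

**Proof.** It suffices to show that $C\mapsto E(C)$ is a submersion at the model, and then take a local section. The kernel of its differential consists of the symmetric tensors $C'$ whose slices lie in the span of the slices of $C$.

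For $k=2$ the slices of $C'$ must be diagonal, so $C'_{112}=C'_{122}=0$. The rank is $4-2=2$, which is the dimension of the Grassmannian.

For $k=3$ each slice $\sigma$ must satisfy $\sigma_{11}=2\sigma_{23}$, $\sigma_{22}=2\sigma_{13}$ and $\sigma_{33}=2\sigma_{12}$. This gives
$$C'_{111}=C'_{222}=C'_{333}=2C'_{123},$$
$$C'_{112}=2C'_{223}=4C'_{133}=8C'_{112},\qquad C'_{113}=2C'_{233}=4C'_{122}=8C'_{113}.$$
So $C'$ is a multiple of $C$. The rank is $10-1=9$, again the dimension of the Grassmannian. ∎

The statement is covariant under linear changes of $x$. After such a change, the positive definite combination is $\sum_i\xi_iC^i$ for some fixed $\xi$. In particular this $\xi$ is noncharacteristic.

### 3.3 From formal to smooth solutions

Proposition 3.1 and Lemma 2.2 now give a regular $u_0$ into $\mathbb R^s$ that solves (2.1) to infinite order at $0$, with $E(0)$ linearly equivalent to a model. Fix a small closed ball $\mathcal B$ about $0$ in $\mathbb R^n$. For all $u$ that are $C^2$-close to $u_0$ on $\mathcal B$, the operator $P_u$ has the form (3.7).

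**A tame right inverse.** Expand the $X_i$ in coordinates. The $A_i^a$ are scalars, so (3.7) is a first order system in all $n$ variables with symmetric coefficient matrices. Take $\tau=\xi\cdot x$ as time. Since $X_i\tau=\xi_i$, the coefficient of $\partial_\tau$ is $\sum_i\xi_iC^i>0$.

The system is therefore symmetric hyperbolic in the sense of Friedrichs [1954]. Its symbol vanishes on the annihilator of $\mathcal H$, but the energy estimate for symmetric systems is not affected by this.

Place $\mathcal B$ inside the slab $[-1,1]\times\mathbb T^{n-1}$, with $\tau$ as first coordinate. Extend the coefficients of $P_{u_0}$ to the slab, preserving symmetry and positivity. Extend the coefficients of $P_u-P_{u_0}$, and the right hand side $F$, by a linear extension operator bounded in every $C^r$ (Seeley [1964]). Positivity persists for $u$ close to $u_0$.

Solve the Cauchy problem with zero data at $\tau=-1$. The energy estimates for the differentiated system, together with Moser's product inequalities and Sobolev's inequality, give the usual bounds
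$$\|v\|_{C^r}\le C_r\big(\|F\|_{C^{r+r_0}}+\|u\|_{C^{r+r_0}}\|F\|_{C^{r_0}}\big).$$
Here $r_0$ is fixed, and $u$ lies in a $C^{r_0}$-neighborhood of $u_0$. The solution operator is the continuous tame inverse of a smooth tame family of isomorphisms, so it is smooth tame (Hamilton [1982], II.3.1.1). Restricting to $\mathcal B$ and using (2.2), we get a smooth tame family of right inverses of $L_u$.

**The Nash–Moser theorem.** We use it in the following form (Hamilton [1982], III.1.1.3): *a smooth tame map between tame Fréchet spaces, whose derivative has a smooth tame family of right inverses, is locally surjective.* Thus every $\tilde g$ close to $g_0=Xu_0\circ Xu_0$ in $C^\infty(\mathcal B)$ equals $Xu\circ Xu$ for some smooth $u$.

Let $\chi$ be a cutoff function equal to 1 near $0$, and put
$$\tilde g=g_0+\chi(y/\rho)\,(g-g_0).$$
Since $g-g_0$ vanishes to infinite order at $0$, we have $\tilde g\to g_0$ in $C^\infty(\mathcal B)$ as $\rho\to0$. Also $\tilde g=g$ near $0$. We have proved:

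**Theorem 3.3.** *Let $(Q,\mathcal H,g)$ be a smooth nonholonomic structure and let $o\in Q$.*

1. *If $\mathcal H$ has rank 2 and $\mathcal H^1_o\ne\mathcal H_o$, then a neighborhood of $o$ has a smooth partial isometry into $\mathbb R^3$.*
2. *If $\mathcal H$ has rank 3 and $\dim\mathcal H^1_o\ge5$, then a neighborhood of $o$ has a smooth partial isometry into $\mathbb R^6$.*

*For each such distribution there are metrics for which no smaller target will do.*

### 3.4 Examples: rolling constraints and twisted surfaces

**Rolling constraints.** Part 1 applies at every point for the skate, with growth $(2,3)$. It also applies to the upright rolling disk, with growth $(2,3,4)$, and to the ball rolling on a plane without slipping or spinning, with growth $(2,3,5)$. If the ball may spin, the growth is $(3,5)$ and part 2 applies. In each case the kinetic energy is an arbitrary smooth one, with no symmetry.

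**Twisted surfaces.** Let $g_*$ be the smooth metric on $(-1,1)^2$ of OpenAI [2026], for which no neighborhood of the origin has a smooth isometric immersion in $\mathbb R^3$. On $(-1,1)^2\times\mathbb R$, lift $g_*$ to
$$\mathcal H_\varepsilon=\ker(dz-\varepsilon\,x_1dx_2).$$

**Corollary 3.4.** *This structure has a smooth partial isometry into $\mathbb R^3$ near the origin if and only if $\varepsilon\neq0$. No such map is independent of $z$.*

**Proof.** Existence for $\varepsilon\ne0$ is Theorem 3.3. If $\varepsilon=0$, or if the map does not depend on $z$, then its restriction to $z=0$ would be an isometric immersion of $g_*$. ∎

So the hypothesis in part 1 cannot be dropped. Moreover, a solution may be forced to break a symmetry of the structure.

## 4. Arbitrary rank: one more dimension

With one more normal direction, the linearized equation has oscillating approximate solutions of arbitrary amplitude. We use them as the corrugations of Nash [1954], choosing the amplitudes by an inner iteration in the manner of Källén [1978]. Only noncharacteristic phases occur, so the type of $P_u$ plays no role.

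### 4.1 The background map

For $i<j$ put $\ell_{ij}=x_i+x_j$, and consider the map $\mathbb R^k\to\mathbb R^s$
$$x\mapsto\Big(x-\tfrac16\sum_{i<j}\ell_{ij}^3\,\nabla\ell_{ij}\ ,\ \big(\tfrac12\ell_{ij}^2\big)_{i<j}\Big).$$
It induces the metric $I+O(|x|^4)$. It is regular near $0$, with
$$E(0)=\Big\{F\in\mathrm{Sym}:\ F_{ii}=\sum_{j\ne i}F_{ij}\ \text{ for all } i\Big\}.$$
If $\mathbf e_1\odot v\in E(0)$, the equations with $i\ge2$ give $v_i=0$, and then the first gives $v_1=0$. So $dx_1$ is noncharacteristic.

Apply Lemma 2.2 on $\mathbb R^k$, with $g=I$, and append a zero coordinate. We get a regular map $u_0(x)$ into $\mathbb R^{s+1}$, which we regard as a function of $(x,z)$. Since $X_iu_0=\partial_iu_0$, the tensor $Xu_0\circ Xu_0-I$ does not depend on $A$. It vanishes to infinite order at $0$.

Choose $\omega_1,\dots,\omega_s\in\mathbb R^k$ so that the $\omega_i^2$ form a basis of $\mathrm{Sym}$, and all elements of
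$$\mathcal W=\{\omega_i\}\cup\{\omega_i+\omega_j\}\cup\{\omega_i-\omega_j: i\ne j\}$$
are noncharacteristic at $0$. A generic choice will do.

Fix bounds for all derivatives of $A$. Then fix a closed ball $\mathcal B$ and $\eta>0$ with the following property: whenever $\|u-u_0\|_{C^2(\mathcal B)}\le\eta$, the map $u$ is regular and $\mathcal W$ is noncharacteristic, uniformly on $\mathcal B$.

**Notation.** Let $\lambda$ be a large parameter. We write $F=\mathcal O(\beta)$ if
$$\|F\|_{C^j(\mathcal B)}\le C_j\,\beta\,\lambda^j\quad\text{for all } j\ge0,$$
with constants independent of $\lambda$. We call $u$ *admissible at scale $\lambda$* if $\|u-u_0\|_{C^2}\le\eta$ and the second derivatives of $u$ are $\mathcal O(1)$. By the chain rule, smooth functions of the 2-jet of $u$ are then $\mathcal O(1)$.

Put
$$\Omega=\lambda^{11/10},\qquad\delta=\lambda/\Omega=\lambda^{-1/10},\qquad e_\omega=e^{\mathrm i\Omega\,\omega\cdot x}.$$
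The operator $\Omega^{-1}X_i$ takes $\mathcal O(\beta)$ to $\mathcal O(\delta\beta)$. In our frame $Xe_\omega=\mathrm i\Omega\,e_\omega\,\omega$ exactly, whatever the distribution is. All operations are extended complex linearly.

### 4.2 One correction

**Lemma 4.1.** *Let $u$ be admissible, let $\omega\in\mathcal W$, and let $M\ge1$. There is a linear operator $S_\omega$ such that, for $F=\mathcal O(\beta)$,*
$$L_u(e_\omega S_\omega F)=e_\omega\big(F+\mathcal O(\delta^M\beta)\big),\qquad S_\omega F=S^0_\omega F+\mathcal O(\delta\beta).$$
*Here $S^0_\omega$ acts pointwise, has coefficients $\mathcal O(1)$, and takes values in $N\otimes\mathbb C$.*

**Proof.** We have $P_u(e_\omega v)=e_\omega(\mathrm i\Omega P(\omega)+P_u)v$. The matrix $P(\omega)$ is invertible, and $\Omega^{-1}P_u$ gains a factor $\delta$. So $M$ terms of the Neumann series give $v=\mathcal O(\beta/\Omega)$ with
$$2(\mathrm i\Omega P(\omega)+P_u)v=(\langle\sigma^b,F\rangle)_b+\mathcal O(\delta^M\beta).$$
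Define $e_\omega S_\omega F$ by (2.2), applied to $e_\omega v$ and $e_\omega F$. Lemma 2.1 gives the first assertion.

Let $v^0$ be the first term of the series. Up to $\mathcal O(\delta\beta)$, we have $S_\omega F=\mathbf n(2\mathrm i\Omega\,\omega\odot v^0-F)$. This expression defines $S_\omega^0F$. ∎

**Proposition 4.2.** *Let $m\ge12$ be an integer and put $p=\lambda^{-m}$. Let $u$ be admissible at scale $\lambda$, and let $f=\sum_if_i\,\omega_i^2$ with $f_i=\mathcal O(1)$ and $f_i\ge\frac12$. Suppose that $\lambda$ exceeds a threshold depending only on $m$ and on the constants in these hypotheses. Then there is a smooth $w:\mathbb R^n\to\mathbb R^{s+1}$ with*
$$|\partial^\alpha w|\le p\,\lambda^{1+6|\alpha|/5}\quad\text{for all }\alpha, \tag{4.1}$$
$$\big|X(u+w)\circ X(u+w)-Xu\circ Xu-p^2f\big|\le p^3\lambda^2\quad\text{on }\mathcal B. \tag{4.2}$$

**Proof.** Take $M=20m$, so that $\delta^M=p^2$.

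*The waves.* For a real function $a=\mathcal O(\beta)$ put
$$W_i[a]=\Omega^{-1}e_{\omega_i}\big(a\nu+S_{\omega_i}(2a\,h(\nu))\big).$$
Since $L_u(e_{\omega_i}a\nu)=-2e_{\omega_i}a\,h(\nu)$, Lemma 4.1 gives $|L_uW_i[a]|\le Cp^2\beta$. Moreover
$$XW_i[a]=e_{\omega_i}Y_i[a],\qquad Y_i[a]=\mathrm i\,a\,\nu_i\otimes\omega_i+\mathcal O(\delta\beta),$$
where $\nu_i=\nu+S^0_{\omega_i}(2h(\nu))$. As $\nu\perp N$, we have $|\nu_i|\ge1$.

For real amplitudes $a=(a_1,\dots,a_s)=\mathcal O(1)$, set $w_1=2p\operatorname{Re}\sum_iW_i[a_i]$. Then
$$Xw_1\circ Xw_1=2p^2\sum_iY_i\circ\overline{Y_i}+p^2\operatorname{Re}\sum_{\omega\in\mathcal W}e_\omega F_\omega,\qquad F_\omega=\mathcal O(1). \tag{4.3}$$

*The mean term.* In the basis $\omega_i^2$,
$$2\sum_iY_i\circ\overline{Y_i}=\sum_i\big(2|\nu_i|^2a_i^2+b_i(a,a)\big)\,\omega_i^2 .$$
The $b_i$ are real symmetric bilinear operators taking $\mathcal O(\beta)\times\mathcal O(\beta')$ to $\mathcal O(\delta\beta\beta')$. Starting from $a^{(0)}=0$, define
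$$a_i^{(r+1)}=\left(\frac{f_i-b_i(a^{(r)},a^{(r)})}{2|\nu_i|^2}\right)^{1/2}.$$
For large $\lambda$ and $r\le M$, the radicands stay between fixed positive constants. By induction, $a^{(r)}=\mathcal O(1)$ and $a^{(r+1)}-a^{(r)}=\mathcal O(\delta^r)$. With $a=a^{(M)}$, the first term of (4.3) is $p^2f+\mathcal O(p^4)$.

*The oscillating terms.* Put
$$w_2=-p^2\operatorname{Re}\sum_\omega e_\omega S_\omega F_\omega .$$
Then $L_uw_2$ cancels the second term of (4.3), up to an error bounded by $Cp^4$. We also have
$$|L_uw_1|\le Cp^3,\qquad|Xw_1|\le Cp,\qquad|Xw_2|\le Cp^2\Omega .$$
So for $w'=w_1+w_2$ the left side of (4.2) is at most $Cp^3\Omega$. Furthermore $\|w'\|_{C^j(\mathcal B)}\le C_j\,p\,\Omega^j$.

*Smoothing.* Extend $w'$ to a compactly supported map with bounds of the same form. Let $w=\vartheta(\lambda^{-6/5}D)\,w'$, where the Fourier multiplier $\vartheta$ is smooth, even, supported in the unit ball, and equal to 1 near $0$. For every $J$,
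$$\|w-w'\|_{C^1}\le C_J\,p\,\Omega\,(\Omega\lambda^{-6/5})^J.$$
Taking $J=20m$ preserves the error bound $Cp^3\Omega$, which gives (4.2) for large $\lambda$. Finally $|w|\le Cp\le p\lambda$, and Bernstein's inequality gives (4.1). ∎

### 4.3 The iteration

Put
$$\Sigma=\sum_i\omega_i^2,\qquad\lambda_{l+1}=\lambda_l^{6/5},\qquad p_l=\lambda_l^{-m_l}.$$
Here $m_0=12$ and $m_l\le m_{l+1}\le m_l+1$. The number $\lambda_0$ and the remaining $m_l$ are chosen below.

**Preparing the metric.** By a linear change of $x$, arrange $g(0)=I+p_0^2\Sigma$. These changes stay in a compact set as $\lambda_0\to\infty$. A dilation of $y$ and of the target replaces $A$ and $g$ by $A(\varepsilon y)$ and $g(\varepsilon y)$. For small $\varepsilon$ these obey fixed bounds on $\mathcal B$, independent of $\varepsilon$ and $\lambda_0$. These are the bounds for $A$ that we use in §4.1.

Let $g_0=Xu_0\circ Xu_0+p_0^2\Sigma$. Take $\varepsilon=e^{-1/\rho}$ and put
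$$\tilde g=g_0+\chi(y/\rho)\big(g(\varepsilon y)-g_0\big).$$
The expression in parentheses is the sum of $g(\varepsilon y)-g(0)$ and a fixed tensor vanishing to infinite order at $0$. So $\tilde g-g_0\to0$ in $C^\infty(\mathcal B)$ as $\rho\to0$, uniformly in $\lambda_0$. In particular all derivatives of $\tilde g$ have bounds independent of $\lambda_0$ and of small $\rho$.

Since $\tilde g=g(\varepsilon y)$ near $0$, it suffices to solve (2.1) for $\tilde g$.

**The induction.** We construct maps $u_{l+1}=u_l+w_l$, with $w_l$ satisfying (4.1) for $(\lambda,p)=(\lambda_l,p_l)$, such that
$$D_l=\tilde g-Xu_l\circ Xu_l-p_l^2\Sigma\qquad\text{satisfies}\qquad|D_l|\le p_l^2\lambda_l^{-2}\ \text{ on }\mathcal B. \tag{4.4}$$
Once $\lambda_0$ is fixed, a small $\rho$ gives (4.4) for $l=0$.

Suppose we have reached step $l$. By (4.1), $|\partial^\alpha w_i|\le\lambda_{i+1}^{|\alpha|-3}$ for $i<l$. Hence, if $\lambda_0$ is large, $u_l$ is admissible at scale $\lambda_l$ and $D_l=\mathcal O(1)$ at that scale. The constants are independent of $l$, of $\lambda_0$ and of the $m_i$.

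Now use the interpolation inequality
$$\|D_l\|_{C^j}\le C\,\|D_l\|_{C^0}^{1-j/J}\,\|D_l\|_{C^J}^{j/J},\qquad J=(2m_l+2)j .$$
Together with (4.4) it gives $D_l=\mathcal O(p_l^2\lambda_l^{-1})$, with constants depending only on $m_l$. Therefore the tensor
$$f=\Sigma+p_l^{-2}\big(D_l-p_{l+1}^2\Sigma\big)$$
has coefficients $f_i=1+\mathcal O(\lambda_l^{-1})$.

So there are thresholds $\Lambda(m)$, independent of $l$ and $\lambda_0$, such that Proposition 4.2 applies to $u_l$ and $f$ whenever $\lambda_l\ge\Lambda(m_l)$. It produces $w_l$ with
$$|D_{l+1}|\le p_l^3\lambda_l^2\le p_{l+1}^2\lambda_{l+1}^{-2}.$$
The last inequality holds because $3m-2\ge\frac65(2m+4)$ for $m\ge12$.

**Convergence.** Take $\lambda_0\ge\Lambda(12)$ large. Put $m_{l+1}=m_l+1$ if $\lambda_{l+1}\ge\Lambda(m_l+1)$, and $m_{l+1}=m_l$ otherwise. The induction then never stops, and $m_l\to\infty$.

By (4.1), $|\partial^\alpha w_l|\le\lambda_l^{1-m_l+6|\alpha|/5}$, which is summable for every $\alpha$. Thus $u_l$ converges in $C^\infty(\mathcal B)$, and by (4.4) the limit solves $Xu\circ Xu=\tilde g$. This proves:

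**Theorem 4.3.** *Let $\mathcal H$ be any smooth distribution of rank $k$, and let $g$ be any smooth inner product on it. Every point has a neighborhood with a smooth partial isometry into $\mathbb R^{k(k+1)/2+1}$.*

For $k=2$, the case $\varepsilon=0$ of Corollary 3.4 shows that this dimension is optimal among statements covering all distributions.

## 5. Final comments

**Growth $(3,4,\dots)$.** Here the forms $K^a$ span a line, with a one-dimensional kernel in $\mathcal H_o$. Equation (3.3) then prescribes $\gamma_h$ on all planes containing this kernel. That is three conditions in place of the single condition (3.5), and the argument of §3.1 does not apply.

**Higher rank.** For $k\ge4$ the symmetric 3-tensors form a space of dimension $\binom{k+2}{3}$. This is smaller than the dimension $k(s-k)$ of the Grassmannian, so Lemma 3.2 has no analogue. For $k\ge5$ the characteristic variety is singular already in the holonomic case (Han and Khuri [2011]). In the nonholonomic case the symbol also vanishes on the whole annihilator of $\mathcal H$. It would be interesting to know whether $\mathbb R^s$ suffices for every totally nonholonomic structure.
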